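# Sharp error bounds for the Bethe approximation with linear response constraints, on sparse and dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raymond and Ricci-Tersenghi constrained the beliefs of the Bethe approximation to agree with linear response, and found by a formal expansion that the errors drop from third to fourth order in the couplings. We give a rigorous theory of this approximation, with constants independent of the system size and the fields. If the coupling matrix has small operator norm, the constrained equations have a unique solution with small multipliers, and a simple iteration reaches it geometrically. On a graph of girth $g$ the Bethe error is of order $J^g$. We show that the constrained free energy and magnetizations have errors of exact order $J^p$, where $\lceil 3g/2\rceil\le p\le 2g-1$ is given explicitly by the graph. In zero field the free energy error is of exact order $J^{2g}$. We also allow dense couplings whose absolute row sums diverge. In particular, the approximation is asymptotically exact for weak couplings that are the sum of a sparse matrix of large girth and an orthogonally invariant matrix.

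## I. Introduction

The Bethe approximation is suited to sparse graphs with few short loops, and the adaptive-TAP equations [5] to dense, weak couplings. Requiring beliefs to agree with linear response (LR) gives one scheme that contains both [1]–[4]. In [1] its errors were estimated by a formal expansion as $O(J^4)$, against $O(J^3)$ for Bethe. General guarantees of existence, uniqueness and convergence were left open [2], [3]. Other loop corrections use cavity correlations [9], [10], or reach any prescribed order on sparse graphs by enumerating loops [8], [11]. For bounded absolute row sums and spectral width below one, the free energy density is known to be a local function of the graph [12]. Purely orthogonally invariant couplings are solved at high temperature [13], [14], and their free energy is now known at all temperatures [15]. Mixtures of sparse and dense couplings have been studied by replica and message passing heuristics [16], [17].

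In this paper we prove three results for the scheme of [1] with both diagonal and edge constraints. Theorem 1 gives existence, uniqueness and convergence for any choice of edge regions. Theorem 2 determines the exact order of the error on every graph. For magnetizations this is at least $J^5$; it is $J^7$ on the square lattice and $J^{11}$ on the honeycomb lattice. Theorem 3 extends the error bound to dense couplings, at the price of one term that can be computed from the approximation itself. It applies to mixtures of sparse and orthogonally invariant couplings, which the rigorous results above do not cover.

### A. Constrained Bethe approximation and linear response

Consider $N$ spins $\sigma_i=\pm1$ with free energy
$$F=-\log\mathrm{Tr}\exp\left(\tfrac12\sigma\cdot J\sigma+H\cdot\sigma\right),$$
where $J$ is symmetric with zero diagonal and $\mathrm{Tr}$ sums over spins. The edge regions form a simple graph $G$. Couplings outside $G$ are allowed and enter at the mean-field level. An empty $G$ gives adaptive TAP.

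For magnetizations $m$ put $h_i=\operatorname{atanh}m_i$, $v_i=1-m_i^2$, $V=\operatorname{diag}(v_i)$ and $\xi_i=\sigma_i-m_i$. The constraints say that the response matrix $\chi$ and the beliefs share their parameters:
$$\chi=V+VKV,\qquad b_i=\frac{1+m_i\sigma_i}{2},\qquad b_{ij}=b_ib_j(1+K_{ij}\xi_i\xi_j),$$
with $K$ symmetric and $K_{ii}=0$. After the edge multipliers are eliminated, the equations of [1] are
$$h_i=H_i+(Jm)_i-L_i+\lambda_im_i,\qquad \chi^{-1}=\Phi-\operatorname{diag}(\lambda_i)-J.\tag{1}$$
Here $L_i=\sum_{j\sim i}\mathrm{Tr}[\tfrac12\sigma_ib_j\log(b_{ij}/b_i)]$ and
$$\Phi_{ii}=\frac1{v_i}+\sum_{j\sim i}\frac{v_jK_{ij}^2}{1-v_iv_jK_{ij}^2},\qquad
\Phi_{ij}=\mathrm{Tr}\left[\frac{\sigma_i\sigma_j}4\log b_{ij}\right]-\frac{K_{ij}}{1-v_iv_jK_{ij}^2}\quad(ij\in G).$$
All other entries of $\Phi$ vanish.

We write $\|X\|$ for the operator norm, $\|X\|_\infty$ for the largest absolute row sum, $X_i$ for row $i$, and $\operatorname{tr}$ for the matrix trace. The entrywise $\ell_q$ norm of a vector or matrix is $|\cdot|_q$, and $|X|_V^2=\sum_{i,j}v_iv_jX_{ij}^2$. The letters $C,c$ denote positive absolute constants. Small absolute constants $r\gg a_0\gg\beta_0$ are chosen in this order, and $\mathcal K$ is the set of parameters $K$ with $\|K\|\le r$.

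### B. Saddle-point equations and their variational form

Equations (1) are the stationarity conditions of one function,
$$\hat\Psi(m,K)=U+S_0+\sum_{ij\in G}D_{ij},$$
where
$$U=H\cdot m+\tfrac12\operatorname{tr}J(\chi+mm^T),\qquad S_0=-\sum_i\mathrm{Tr}[b_i\log b_i]+\tfrac12\log\det(I+VK),$$
$$D_{ij}=-\mathrm{Tr}\left[b_{ij}\log\frac{b_{ij}}{b_ib_j}\right]-\tfrac12\log(1-v_iv_jK_{ij}^2).$$
This is the Sessak–Monasson entropy [7] with its pair terms restricted to $G$, and it has the expectation consistent form of [6].

To check stationarity, use $m$ and the off-diagonal $\chi_{ij}$ as coordinates. The derivative in $\chi_{ij}$ is $J_{ij}+[\chi^{-1}]_{ij}-\Phi_{ij}$. In the derivative in $m_i$, the Bethe entropy contributes $-h_i-L_i$, and the remaining logarithms contribute $m_i(\Phi_{ii}-[\chi^{-1}]_{ii})=\lambda_im_i$.

The moments of $\xi_i$ under $b_i$ are $\frac12v_i[(1-m_i)^{n-1}-(-1-m_i)^{n-1}]$ for $n\ge1$. It follows that $D_{ij}/(v_iv_j)$ is holomorphic and bounded for $|m_i|,|m_j|\le2$ and $|K_{ij}|\le1/20$, with
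$$D_{ij}=v_iv_j\left[\tfrac23m_im_jK_{ij}^3+O(K_{ij}^4)\right],\qquad
\Phi_{ij}=-\frac{\partial_{K_{ij}}D_{ij}}{v_iv_j}=-2m_im_jK_{ij}^2+O(K_{ij}^3).\tag{2}$$

Put $\Lambda=\chi^{-1}-V^{-1}+J$ and $T(X)=X(I-VX)^{-1}$. In the coordinates $(m,K)$, stationarity says that $\Lambda$ is supported on $G$ and the diagonal, and that
$$K=T(J-\Lambda),\qquad K_{ii}=0,\qquad \Lambda_{ij}=\Phi_{ij}(K_{ij})\quad(ij\in G),\tag{3}$$
$$h=H+Jm+\rho,\qquad \rho_i=m_i[\Lambda_{ii}-2(JVK)_{ii}]+\sum_{j\sim i}\partial_{m_i}D_{ij}.\tag{4}$$
The reaction term $\rho$ was simplified using $K(I+VK)^{-1}=J-\Lambda$.

The exact counterpart of $\hat\Psi$ is $\Psi=U+S$, where $S(m,K)$ is the largest entropy of a spin distribution with the given moments. Define
$$\Gamma(m)=\max_K\Psi(m,K),\qquad \hat\Gamma(m)=\max_{K\in\mathcal K}\hat\Psi(m,K),$$
so that $-F=\max_m\Gamma$, and set $-\hat F=\max_m\hat\Gamma$. Stars mark exact maximizers and hats mark approximate ones. Thus $K^*(m)$ describes the Ising model with couplings $J$ whose fields are tuned to give magnetizations $m$.

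## II. Implementation

### A. Iterative scheme

Given $(m,\Lambda)$, compute $K=T(J-\Lambda)$ and update
$$\Lambda^+_{ii}=\Lambda_{ii}+K_{ii},\qquad \Lambda^+_{ij}=\Phi_{ij}(K_{ij})\quad(ij\in G),\qquad m^+=\tanh(H+Jm+\rho),\tag{5}$$
with $\Lambda^+$ used in $\rho$. Each step costs $O(N^3)$ operations, and the fixed points are the solutions of (3)–(4).

Suppose $\|J\|,\|\Lambda\|\le a\le a_0$, and let $X=J-\Lambda$. The diagonal of $\Lambda^+$ is that of $T(X)-X$, so it is $O(a^2)$. Each row of $K$ has $\ell_2$ norm $O(a)$, so by (2) the rest of $\Lambda^+$ has absolute row sums $O(a^2)$, whatever the degrees of $G$. Hence $\|\Lambda^+\|\le Ca^2\le a$.

For infinitesimal variations,
$$dT=(I-XV)^{-1}dX\,(I-VX)^{-1}+T\,dV\,T,$$
$$|d\Phi_{ij}|\le C|K_{ij}||dK_{ij}|+CK_{ij}^2(|dm_i|+|dm_j|).$$
Summing squares, and using the bound on the rows of $K$ again, gives
$$|dK+d\Lambda|_2+|d\Lambda^+|_2\le Ca|d\Lambda|_2+Ca^2|dm|_2,\qquad |d\rho|_2\le Ca(|d\Lambda|_2+|dm|_2).\tag{6}$$
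So (5) is a contraction, both jointly and at fixed $m\in[-1,1]^N$.

At fixed $m$, the solution of (3) has $\|\hat K(m)\|\le Ca$. If $\Lambda$ is a trial value with residual $R=\Lambda^+-\Lambda$, then (6) gives
$$\hat K(m)-T(J-\Lambda)=-R+O(a|R|_2),\qquad |\hat K(m)-\hat K(m')|_2\le Ca^2|m-m'|_2,\tag{7}$$
with the error term measured in $|\cdot|_2$.

The second derivative of $\frac12\log\det(I+VK)$ in a direction $Y$ is $-(\frac12+O(\|K\|))|Y|_V^2$. By (2), that of the pair terms is $O(\|K\|)|Y|_V^2$. Therefore $\hat K(m)$ is the maximizer on $\mathcal K$, and
$$\hat\Psi(m,K)=\hat\Gamma(m)-\left(\tfrac14+O(a+\|K\|)\right)|K-\hat K(m)|_V^2.\tag{8}$$
Finally $\nabla\hat\Gamma=H+Jm+\rho-h$, where $Jm+\rho$ is $Ca$-Lipschitz in $m$ and $\partial h_i/\partial m_i\ge1$. Hence
$$\hat\Gamma(m)\le\hat\Gamma(\hat m)-\tfrac14|m-\hat m|_2^2.\tag{9}$$
We have proved the following.

**Theorem 1.** *Let $\|J\|\le a_0$, with $G$ and $H$ arbitrary. Equations (1) have exactly one solution with $\|\Lambda\|\le a_0$. It is the unique maximizer of $\hat\Psi$ on $(-1,1)^N\times\mathcal K$. Started from $m=0$, $\Lambda=0$, each step of (5) at least halves $|m-\hat m|_2+|\Lambda-\hat\Lambda|_2$.*

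### B. Weak coupling limit

In this subsection $J$ is supported on $G$. A *theta graph* consists of three internally disjoint paths between two vertices. Let $g$ be the girth of $G$ and $\ell$ the fewest edges in a theta subgraph, each infinite if there is none, and put
$$p=\min(2g-1,\ell).$$
The three cycles of a theta graph have total length twice its number of edges, so $p\ge\lceil3g/2\rceil$. We show that the errors are bounded holomorphic functions of $J$, and then find their order of vanishing.

*1) Complex couplings.* Suppose $|\operatorname{Im}H_i|+\sum_j|J_{ij}|\le\pi/4$ for all $i$. We claim that the partition function is nonzero and $|h_i^*-H_i|\le\sum_j|J_{ij}|$. The proof is an induction on $N$, in the manner of [18].

Remove spin $i$ and add $sJ_{ij}$ to each $H_j$, with $s\in[-1,1]$. This preserves the hypothesis. If $m_s$ denotes the magnetizations of the smaller system, then
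$$h_i^*=H_i+\tfrac12\int_{-1}^1J_i\cdot m_s\,ds.$$
On the strip $|\operatorname{Im}z|\le\pi/4$ we have $|\tanh z|\le1$ and $\cosh z\ne0$, which closes the induction. Conditioning on $\sigma_i$ also gives $|\langle\sigma_i\sigma_j\rangle|\le2$.

For complex $J$ with $\|J\|_\infty\le\beta_0$ and complex $|m_i|\le1$, the fixed-$m$ contraction of Section II-A holds in the submultiplicative norm $\|\cdot\|_\infty$. So $\hat K$ and $\rho$ are holomorphic, with $\|\hat K\|_\infty+|\rho|_\infty\le C\beta_0$.

Thus the exact map $H\mapsto h$, and the approximate map $h\mapsto H$ defined by (4), differ from the identity by $O(\beta_0)$ on the strip $|\operatorname{Im}(\cdot)|_\infty<\pi/8$. By Cauchy's estimate these differences are $C\beta_0$-Lipschitz on a narrower strip. By contraction, both maps have holomorphic inverses on a fixed strip. Cauchy's estimate also bounds $K^*V=\partial h^*/\partial H-I$ in $\|\cdot\|_\infty$.

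Consequently, whether $H$ or $m$ is held fixed, both sets of magnetizations and correlations are bounded holomorphic functions on $\|J\|_\infty\le\beta_0$. Integrating along rays from $J=0$ bounds $\hat F-F$ and $\hat\Gamma-\Gamma$ by $CN$ there.

*2) Forests.* Fix $m$, let $J\to0$ be supported on a forest $G'\subset G$, and put $\Lambda^*=(\chi^*)^{-1}-V^{-1}+J$. Conditional means given one binary spin are affine, so correlation coefficients multiply along paths. These are the correlations of a Gaussian Markov field on $G'$. Hence $(\chi^*)^{-1}$ vanishes off $G'$ and the diagonal, and on an edge of $G'$ it equals $-K^*_{ij}/(1-v_iv_jK_{ij}^{*2})$.

The measure factorizes as $\prod_i b_i\prod_{G'}b_{ij}/(b_ib_j)$, so $J_{ij}=\mathrm{Tr}[\sigma_i\sigma_j\log b_{ij}]/4$ on $G'$. Therefore $\Lambda^*$ satisfies (3) except on the edges $ij\in G\setminus G'$, where its residual is $\Phi_{ij}(K^*_{ij})$. A path in $G'$ between the ends of such an edge has at least $g-1$ edges. By (2) and (7),
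$$\hat K-K^*=O(J^{2g-2}),\qquad\text{and}\quad \hat K-K^*=O(J^{3g-3})\ \text{ if }m=0.\tag{10}$$

*3) Orders of vanishing.* View a monomial in the couplings as a multigraph on $G$. Call it *reducible* if division by one of its factors $J_e$ leaves a monomial supported on a forest. By stationarity,
$$\partial(\hat\Gamma-\Gamma)/\partial J_{ij}=v_iv_j(\hat K-K^*)_{ij}.\tag{11}$$
So by (10), the Taylor series of $\hat\Gamma-\Gamma$ contains no reducible monomial of degree at most $2g-2$. At $m=0$ it contains none of degree at most $3g-3$.

Every nonconstant monomial of degree below $p$ is reducible. Its support has at most one cycle, since two cycles would give a theta graph or two edge-disjoint cycles. If there is a cycle, one of its edges has multiplicity one, since otherwise the degree would be at least $2g$. Hence $\hat\Gamma-\Gamma=O(J^p)$.

At $m=0$, both potentials are invariant under $J_{ij}\to\eta_i\eta_jJ_{ij}$ for signs $\eta_i$. So only multigraphs with even vertex degrees occur, and their edges of odd multiplicity form an even subgraph $E$. If the support contains a cycle $Z\ne E$, the monomial has degree at least
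$$|E|+2|Z\setminus E|=|Z|+|Z\triangle E|\ge2g,$$
because $Z\triangle E$ is a nonempty even subgraph. Monomials of degree below $2g$ are therefore reducible, as before, and $\hat\Gamma(0)-\Gamma(0)=O(J^{2g})$.

Monomials of degree below $g$ are supported on forests, so (10) also gives $\hat K-K^*=O(J^g)$ for all $J$ on $G$.

Maximizing over $m$ gives $\hat F-F=O(J^p)$ for real $H$, and $O(J^{2g})$ for $H=0$. The Taylor coefficients that vanish for all real $H$ also vanish for complex $H$. Differentiation in $H_i$ or $J_{ij}$ shows that the magnetization errors vanish to order $p$ and the edge correlation errors to order $p-1$.

*4) Leading coefficients.* The lowest-order part of $F-\hat F$ is that of $\hat\Gamma-\Gamma$ at $m=\tanh H$. We exhibit a nonzero coefficient in each case.

If $p=2g-1$, take an edge $e=ij$ of a shortest cycle and support $J$ on the rest of that cycle. A shortest cycle has no chord, so the only residual in step 2 is on $e$. By (2), (7) and (11), the monomial $J_e\prod_{f\ne e}J_f^2$ has coefficient $2m_im_jv_iv_j\prod_kv_k^2$, where $k$ runs over the other vertices of the cycle.

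If $p=\ell<2g-1$, take a smallest theta graph $\Theta$, with branch vertices $k,l$. They are not adjacent in $G$, since adjacency would force $\ell\ge2g-1$. Let $m$ vanish except at $k$ and $l$. Then every $D_{ij}$ is even in $K_{ij}$, so $\hat\Gamma-\frac12m\cdot Jm$ has the sign invariance of step 3. It therefore does not contain $\prod_\Theta J_e$.

The exact potential is its naive mean-field part plus
$$\min_u\,\log E_0\exp\left(\tfrac12\xi\cdot J\xi+u\cdot\xi\right),$$
where $E_0$ averages over $\prod_ib_i$. Support $J$ on $\Theta$ and work modulo every $J_e^2$. At $u=0$, each nonconstant term of the average, and each term of its $u$-gradient, is a subgraph with at most one leaf, and so contains a cycle. Any two cycles of $\Theta$ share an edge, so products of such terms vanish. We may thus set $u=0$ and linearize the logarithm. The coefficient of $\prod_\Theta J_e$ in $\Gamma$ is then $E_0\xi_k^3\,E_0\xi_l^3=4m_km_lv_kv_l$.

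If $H=0$, support $J$ on a shortest cycle. For an edge $e$ of the cycle, put $t=\tanh J_e$ and $t'=\prod_{f\ne e}\tanh J_f$. The transfer matrix solution gives
$$K_e^*=\frac{t+t'}{1+tt'},\qquad [(\chi^*)^{-1}]_e=-\frac{t}{1-t^2}\,\frac{1+tt'}{1-tt'},$$
and the other off-diagonal entries of $(\chi^*)^{-1}$ vanish. Here $\Phi_e(K)=\operatorname{atanh}K-K/(1-K^2)$, so the residual on $e$ is $-2tt'^2+O(t'^3)$. By (7) and (11), the monomial $\prod_eJ_e^2$ has coefficient $1$.

For $g=3$, the first and third residuals are among the triangle terms found in [1], [2].

*5) Summary of errors.* Let $\|J\|_\infty=\epsilon\beta_0$ with $\epsilon<1$. Apply Schwarz's lemma along $z\mapsto zJ/\epsilon$, $|z|\le1$, with the bounds of step 1 and the orders of step 3. The magnetization bound holds on a strip in $H$, so Cauchy's estimate also controls its derivative.

**Theorem 2.** *Let $J$ be supported on $G$, with $\|J\|_\infty=\epsilon\beta_0$ and $\epsilon<1$. For all $N$ and $H$:*

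- *$|\hat F-F|\le CN\epsilon^p$, and $|\hat m_i-m_i^*|\le C\epsilon^p$ for every $i$.*
- *$|\hat\chi_{ij}-\chi^*_{ij}|\le C\epsilon^{p-1}$ on every edge.*
- *$\sum_j|\partial\hat m_i/\partial H_j-\chi^*_{ij}|\le C\epsilon^p$ for every $i$, where the multipliers vary with $H$.*
- *If $H=0$, then $|\hat F-F|\le CN\epsilon^{2g}$.*

*On every graph with a cycle, the exponents $p$ and $2g$ in the free energy and magnetization bounds cannot be raised.*

The loop series [8] shows that the unconstrained Bethe error has order $g$. On the triangular, square and honeycomb lattices the constraints therefore raise the order from $3,4,6$ to $5,7,11$, and to $6,8,12$ in zero field. The third item shows that letting the multipliers respond to the field gives all pair correlations to order $p$. In [1] the multipliers are frozen.

The same argument at fixed $m$ gives $\|(\hat K-K^*)V\|_\infty\le C\epsilon^g$. Since $|Y|_V^2=\operatorname{tr}[(YV)^2]$ and $p<2g$, we also have, for every $m$,
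$$|\hat\Gamma(m)-\Gamma(m)|+|\hat K(m)-K^*(m)|_V^2\le CN\epsilon^p.\tag{12}$$

### C. Dense coupling regime

We now assume only that $\|J\|$ is small. Absolute row sums can then be of order $\sqrt N$, and the argument above fails. Instead we show that the error functional $\mathcal E=\Psi-\hat\Psi$ is insensitive to delocalized changes of $K$. The first lemma concerns the exact model. Its proof combines the log-concave field representation [19], also used in [12], with a dynamical representation of responses [20].

**Lemma 1.** *If $a=\|J\|$ is below an absolute constant, then for all fields and all vectors $u,w$, with $\partial_u=u\cdot\nabla_H$,*
$$\|K^*-J\|\le Ca^{3/2},\qquad |V^{-1}(\partial_u\chi^*)w|_2\le C\,|V^{-1}\chi^*u|_4\,|w|_2.\tag{13}$$

*Proof.* Assume $a>0$. Let $A=J+2aI$ and $f=\tanh$. Functions and products of vectors act componentwise. For a standard normal vector $z$, the variable $x=H+A\sigma+A^{1/2}z$ has density proportional to $e^{-(x-H)\cdot A^{-1}(x-H)/2}\prod_k\cosh x_k$, and $E[\sigma|x]=f(x)$. Hence $m^*=Ef(x(0))$ for the stationary solution of
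$$dx=[H-x+Af(x)]\,dt+(2A)^{1/2}dB.$$
The linearized flow $P(t,s)$, generated by $-I+A\operatorname{diag}f'(x)$, obeys $\|P(t,s)\|\le e^{-(t-s)/2}$. Because of this contraction, $x$ is smooth in $H$ and in the noise, and its derivatives solve the differentiated equation. With $y^u=\partial_ux$,
$$y^u(t)=\int_{-\infty}^tP(t,s)u\,ds,\qquad \partial_uy^w(t)=\int_{-\infty}^tP(t,s)A\,[f''(x)y^uy^w](s)\,ds.\tag{14}$$
In particular $|y^u|_2\le2|u|_2$.

Adding $\gamma(t)\,dt$ to $dB$ changes $x$ at first order by $\int_{-\infty}^t P(t,s)(2A)^{1/2}\gamma(s)\,ds$. So $x_k$ is a $C\sqrt a$-Lipschitz function of the noise, and has Gaussian concentration on that scale. The functions $\log f'$ and $\log(1\pm f)$ are 2-Lipschitz, and $v_k=E[1+f(x_k)]\,E[1-f(x_k)]$. It follows that
$$\kappa_k=f'(x_k)/v_k\quad\text{satisfies}\quad E(\kappa_k-1)^2\le Ca.\tag{15}$$

For the first bound take $u=V^{-1}w$ and $\zeta=f'(x)y^u$. The differentiated equation reads $y^u=u+\eta$, with $\eta(t)=A\int_0^\infty e^{-s}\zeta(t-s)\,ds$. Thus $\zeta=\kappa w+f'(x)\eta$. In the norm $(E|\cdot|_2^2)^{1/2}$ and for $|w|_2=1$, we obtain in turn
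$$\zeta=O(1),\qquad \eta=O(a),\qquad \zeta-w=O(a^{1/2}),\qquad \eta-Aw=O(a^{3/2}).$$
Now $V^{-1}\chi^*V^{-1}w=E[\kappa]\,V^{-1}w+E[\kappa\eta]$. So $V^{-1}\chi^*V^{-1}$ is a diagonal matrix plus $A+O(a^{3/2})$. Taking the off-diagonal part at most doubles an operator norm, which proves the first bound.

For the second bound let $y=y^u$, with $u$ arbitrary. A change $\delta x$ of the path changes $y(0)$ by $\int_{-\infty}^0P(0,s)A[f''(x)\,y\,\delta x](s)\,ds$. By Young's convolution inequality, the gradient in the noise satisfies
$$|\nabla y_k(0)|^2\le Ca\int_{-\infty}^0\sum_l[P(0,s)A]_{kl}^2\,y_l(s)^2\,ds.$$
The matrix with entries $[P(0,s)A]_{kl}^2$ has row and column sums at most $9a^2e^s$, which therefore bounds its operator norm. We use the Gaussian inequality $E|Y-EY|^4\le C\,E|\nabla Y|^4$ [21] and stationarity to get
$$E|y-Ey|_4^4\le Ca^6E|y|_4^4.$$
Hence $E|y|_4^4\le C|Ey|_4^4$. Since $V^{-1}\chi^*u=E[\kappa y]$, (15) gives $|V^{-1}\chi^*u-Ey|_4\le C\sqrt a\,|Ey|_4$. Therefore
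$$E|y^u|_4^4\le C|V^{-1}\chi^*u|_4^4.$$
Finally, $(\partial_u\chi^*)w=E[f'(x)\partial_uy^w+f''(x)y^uy^w]$ and $|f''|\le2f'$. The Cauchy–Schwarz inequality in each coordinate, with (14) and (15), yields
$$|V^{-1}(\partial_u\chi^*)w|_2^2\le C\,E|y^uy^w|_2^2\le C|w|_2^2\,E|y^u|_4^2.\qquad\blacksquare$$

**Lemma 2.** *For every $m$, each $K\in\mathcal K$ is realized by an Ising model with couplings of norm at most $2r$. For $K,K'\in\mathcal K$,*
$$|\mathcal E(m,K)-\mathcal E(m,K')|\le C\sum_i|K_i-K'_i|_4.\tag{16}$$

*Proof.* The map from Ising parameters to moments is a diffeomorphism onto an open set. Follow the moments $(m,tK)$ from $t=0$. By (13) and continuity, the couplings stay below $2r$ in norm. The fields stay bounded because $|h_i-H_i|\le\sum_j|J_{ij}|$. So the path continues to $t=1$.

Let $J$ now denote the couplings that realize $(m,K)$, and let $\Sigma$ be the off-diagonal part of $J+\chi^{-1}$. Then $\partial(S-S_0)/\partial K_{ij}=-v_iv_j\Sigma_{ij}$. It suffices to show that
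$$|\Sigma_i\cdot Vz|\le C|z|_4\tag{17}$$
for every $i$ and $z$. Indeed, by (2) the pair terms obey the same derivative bound, and (16) follows by integrating along the segment from $K$ to $K'$.

Remove spin $i$ and add $sJ_i$ to the fields, with $s\in[-1,1]$. Let $\chi_s$ be the covariance of this system. All vectors and matrices below omit the index $i$. By (13), $|\partial_sh|_2\le C|J_i|_2\le Cr$. So the variances $V_s$ agree with $V$ up to constant factors. Put
$$\bar\chi=\tfrac12\int_{-1}^1\chi_s\,ds,\qquad \check\chi=b_i(1)\chi_1+b_i(-1)\chi_{-1}.$$
Conditioning on $\sigma_i$ shows that column $i$ of $\chi$ is $v_i\bar\chi J_i$, and that the Schur complement of $\chi_{ii}$ is $\check\chi$. Block inversion gives
$$\Sigma_i=\check\chi^{-1}(\check\chi-\bar\chi)J_i.$$
Set $u=\check\chi^{-1}Vz$ and $\mu=\max_s|V^{-1}\chi_su|_4$. Third cumulants are symmetric, so $\partial_s(\chi_su)=(\partial_u\chi_s)J_i$. By (13),
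$$|V^{-1}(\chi_s-\chi_{s'})u|_2\le Cr\mu.$$
The vector $z$ is an average of the vectors $V^{-1}\chi_su$. Hence $\mu\le|z|_4+Cr\mu$, that is, $\mu\le2|z|_4$. Then
$$|\Sigma_i\cdot Vz|=|J_i\cdot(\check\chi-\bar\chi)u|\le Cr^2|z|_4,$$
which proves (17). $\blacksquare$

**Lemma 3.** *If $\|J\|\le a_0$ and $K\in\mathcal K$, then $\Psi(m,K)\le\Gamma(m)-c|K-K^*(m)|_V^2$.*

*Proof.* We use the Poincaré inequality of Eldan, Koehler and Zeitouni [22]. For $\|J\|\le1/4$ and arbitrary fields, it gives $\operatorname{Var}Q\le2\sum_iE\operatorname{Var}(Q\,|\,\sigma_j,\,j\ne i)$ for every function $Q$.

Consider any of the models of Lemma 2. Let $Y$ be symmetric with zero diagonal, and let $Q=\frac12\xi\cdot Y\xi$. The second derivative of $\Gamma(m)$ in the coupling direction $Y$ is
$$\min_u\operatorname{Var}(Q+u\cdot\sigma)\le\operatorname{Var}Q\le2\sum_iE[\xi_i^2(Y_i\cdot\xi)^2].$$
Given $\sigma_i$, the other $\xi_j$ have means $\xi_iv_jK_{ij}$. Their covariance is at most $CV$, by (13) and the comparison of variances in Lemma 2. So the last sum is at most $C|Y|_V^2$.

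At fixed $m$, the potential $\Gamma$ and $-S$ are Legendre dual in $J$ and $K$, up to an affine term. Thus the Hessian of $S$ is at most $-c|\cdot|_V^2$ throughout $\mathcal K$. The claim follows because $K^*(m)\in\mathcal K$ is stationary. $\blacksquare$

We can now compare a general model with a sparse one. Let $J'$ be supported on $G$, and let primes mark the quantities computed with $J'$. Define
$$\Delta=\hat K(\hat m)-\hat K'(\hat m),\qquad \delta=\frac1N\sum_i|\Delta_i|_4,$$
where $\hat m$ is the solution for $J$. Computing $\delta$ takes two runs of (5) and no exact quantity. It is of order $N^{-1/4}$ when the entries of $\Delta$ are of order $N^{-1/2}$.

**Theorem 3.** *Let $\|J\|\le a_0$, with $G$ and $H$ arbitrary. For every $J'$ supported on $G$ with $\|J'\|_\infty=\epsilon\beta_0$ and $\epsilon<1$,*
$$|\hat F-F|+|\hat m-m^*|_2^2+|\hat\chi-\chi^*|_2^2\le CN(\epsilon^p+\delta).$$

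*Proof.* Put $B=N(\epsilon^p+\delta)$. For any $m$ and any $K$ with $\|K\|\le Ca_0$, define
$$X=K-\hat K(m),\qquad Y=\hat K(m)-\hat K'(m)-\Delta,\qquad Z=K'^*(m)-\hat K'(m).$$
By (7), $|Y|_2\le Ca_0^2|m-\hat m|_2$. By (12), $|Z|_V^2$ and $|\Gamma'-\hat\Gamma'|$ are at most $CB$.

The functional $\mathcal E$ does not depend on the couplings, and $K-\Delta-\hat K'(m)=X+Y$. Apply (8) to both models and (16) to $\mathcal E$. The leading quadratic terms in $X$ cancel, and the cross term is at most $C|X|_V|Y|_2\le Ca_0|X|_V^2+C|Y|_2^2/a_0$. This leaves
$$\Big|[\Psi(m,K)-\hat\Gamma(m)]-[\Psi'(m,K-\Delta)-\hat\Gamma'(m)]\Big|\le CN\delta+Ca_0|X|_V^2+Ca_0|m-\hat m|_2^2.\tag{18}$$

First take $m=\hat m$ and $K=K'^*(\hat m)+\Delta$. Then $Y=0$ and $X=Z$, so
$$-F\ge\Psi(\hat m,K)\ge-\hat F-CB.$$

Next take $m=m^*$ and $K=K^*(m^*)$. Lemma 3 gives
$$\Psi'(m,K-\Delta)\le\Gamma'(m)-c|X+Y-Z|_V^2\le\hat\Gamma'(m)+CB-\tfrac c3|X|_V^2+c|Y|_2^2.$$
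Insert this in (18) and use (9). Since $a_0$ is small,
$$-F\le-\hat F+CB-\tfrac c4|X|_V^2-\tfrac18|m^*-\hat m|_2^2.$$
Together the two inequalities bound $|\hat F-F|$, $|X|_V^2$ and $|m^*-\hat m|_2^2$ by $CB$. By (7), $|\chi^*-\hat\chi|_2\le|X|_V+C|m^*-\hat m|_2$. $\blacksquare$

### D. A sparse graph with orthogonally invariant couplings

Let $G$ have maximum degree at most $d$, with $d\ge1$ and $N\ge2$. Let $W=O^TW_0O$, where $W_0$ is diagonal with $\|W_0\|\le a_0/8$ and $O$ is Haar distributed on $SO(N)$. We take
$$J=J'+W-\operatorname{diag}W,$$
with $J'$ as in Theorem 3. Neither parent method is exact on this class. Adaptive TAP omits the terms $D_{ij}$, even when $W=0$ and $G$ is a matching. For $J'=0$ and $H=0$, the Bethe free energy on the complete graph asymptotically sees only the variance of the spectrum of $W$, whereas the true one involves its R-transform [13].

To bound $\delta$, we use concentration on $SO(N)$ [23]: an $L$-Lipschitz function of $O$, in the norm $|\cdot|_2$, deviates from its mean by more than $t$ with probability at most $2e^{-cNt^2/L^2}$.

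Fix a symmetric $M$ supported on $G$ and the diagonal, with $\|M\|\le a_0$, and fix a diagonal $V$ with $0\le V\le I$. Put $P=(I-V(M+W))^{-1}$ and $\tau=\operatorname{tr}V$. The matrix $Q=PV$ is symmetric and lies between $V/2$ and $2V$.

We first identify $E\,T(M+W)$ by an invariance argument in the style of [24]. Rotation invariance gives $E[Q(\Omega W-W\Omega)P]=0$ for antisymmetric $\Omega$. Take $\Omega=e_ke_l^T-e_le_k^T$, read off row $k$, and sum over $k$:
$$E[\operatorname{tr}(Q)\,WP-\operatorname{tr}(QW)\,P]=E[(QW-WQ)P].$$
The right side has $|\cdot|_2$ norm $O(\sqrt\tau)$. The two traces are $C\sqrt\tau$-Lipschitz in $O$, so their standard deviations are $O(\sqrt{\tau/N})$. Also $|P|_2\le C\sqrt N$ and $\operatorname{tr}Q\ge\tau/2$. For $\tau\ge1$ it follows that
$$|E[WP]-\omega EP|_2\le C,\qquad \omega=\frac{E\operatorname{tr}(QW)}{E\operatorname{tr}Q},\qquad |\omega|\le\|W_0\|.$$
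For $\tau<1$ the same bound holds with $\omega=\operatorname{tr}W_0/N$, because $|P-I|_2\le C$. Averaging the identities $P=I+V(M+W)P$ and $T(M+W)=(M+W)P$ now gives
$$|E\,T(M+W)-T(M+\omega I)|_2\le C.$$

The map $O\mapsto T(M+W)$ is $C$-Lipschitz. Each entry therefore has fourth central moment $O(N^{-2})$, so $E|T-ET|_4\le C$. The function $|T-ET|_4$ is also $C$-Lipschitz in $O$.

The admissible pairs $(M,V)$ have a 1-net in $|\cdot|_2$ of size $e^{CdN\log N}$, and $T$ is $C$-Lipschitz in $(M,V)$. By a union bound, with probability at least $1-e^{-N}$, every pair has an $\omega$ with $|\omega|\le\|W_0\|$ such that
$$Y=T(M+W)-T(M+\omega I)\quad\text{obeys}\quad|Y|_4\le C\sqrt{d\log N}.$$

Apply this at the solution for $J$, where $\hat K=T(M+W)$ with $M=J'-\operatorname{diag}W-\hat\Lambda$. Use $J'-M-\omega I$, which has norm at most $a_0$, as a trial value of $\Lambda$ for the model $J'$ at $\hat m$. It produces $K=\hat K-Y$. Its residual is supported on at most $(d+1)N$ entries, each bounded by $C|Y_{ij}|$. By (7),
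$$|\Delta-Y|_2\le C(dN)^{1/4}|Y|_4.$$
Hölder's inequality gives $\delta\le N^{-1/4}|Y|_4+N^{-1/2}|\Delta-Y|_2$, and Theorem 3 yields the following.

**Corollary.** *With probability at least $1-e^{-N}$, simultaneously for all such $J'$ and all fields $H$,*
$$\frac{|\hat F-F|+|\hat m-m^*|_2^2+|\hat\chi-\chi^*|_2^2}{N}\le C\left(\epsilon^p+\frac{d^{3/4}\sqrt{\log N}}{N^{1/4}}\right).$$

At fixed $d$ and $\epsilon$, the right side tends to zero as $N$ and $g$ grow. Deleting one edge from $G$ and $J'$ changes $F$ and $\hat F$ by $O(1)$. So the free energy per spin is also asymptotically exact whenever deleting $o(N)$ edges makes the girth diverge, as it does for random regular graphs.

## III. Conclusion

Making beliefs consistent with linear response removes the leading error of every single loop, whatever its length. The first remaining errors come from theta graphs and from loops with all but one edge doubled. The order of accuracy is thereby multiplied by a factor between $3/2$ and $2$, and by exactly $2$ in zero field, without enumerating any loop. The same equations accommodate dense couplings, because the part of the entropy that they omit is Lipschitz in a norm that suppresses delocalized correlations.

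The constants $a_0$ and $\beta_0$ are absolute but small, and we have not optimized them or the rate in the Corollary. Our results do not cover the strongly frustrated regime studied numerically in [1], and solutions can fail to exist at low temperature [2], [3]. The exact orders for plaquette regions remain to be determined.
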